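\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\I}[1]{\mathbf 1\{#1\}}

\title{A Short Route to the Distributional Equation for Travelling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jonckheere and Shneer showed that the limiting stationary profile of a
mean-field particle system solves a distributional fixed-point equation and is
a travelling wave. We obtain both conclusions, and the speed, from one passage
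to the limit in Dynkin's formula for a single particle. No random times, Palm
measures or resolvents are involved. A variant of the computation shows that
their law of large numbers for the barycentre can be dropped from the
hypotheses. We also give a short proof of their description of the power-of-2
wave. It includes uniqueness, which comes from the fact that the maximum of two
wave profiles is again a wave profile.
\end{abstract}

\maketitle

\section{Introduction}

A large population of particles on the line, each reacting to the positions of
the others, often settles into a cloud of fixed shape which advances at constant
speed. Such travelling waves occur in models of flocking \cite{BRT,BBI} and of
distributed computation \cite{GSS,St1,BS}. Jonckheere and Shneer \cite{JS}
recently described them through equations in distribution, for particles which
follow independent L\'evy processes and interact in pairs.

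Their paper contains two theorems. The main one, \cite[Theorem~3]{JS}, holds for
a general interaction and derives the equation for the wave from the stationary
finite systems. The other, \cite[Theorem~13]{JS}, solves this equation for the
power-of-2 interaction. We give simpler proofs of both, without using any result
of \cite{JS}.

\subsection*{The distributional equations}

Let $\Gamma$ be the driving L\'evy process, and let $\theta(x,y)$ be the random
displacement of a particle at $x$ which samples a partner at $y$. The
tagged-particle equation of \cite{JS} for a wave of speed $c$ is
\begin{equation}\label{eq:fp}
\chi\eqd\chi_1+\theta(\chi_1,\chi_2)+\Gamma(T)-cT .
\end{equation}
Here $\chi_1,\chi_2$ are copies of $\chi$, the time $T$ is $\mathrm{Exp}(1)$,
and $\chi_1,\chi_2,T,\Gamma$ and the randomness in $\theta$ are independent. For
the power-of-2 interaction it leads to the pair of equations
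\begin{align}
\chi&\eqd\min\{\chi_1,\chi_2\}+A,\label{eq:min}\\
V&\eqd(V_1+V_2)\,e^{-\gamma A},\label{eq:lin}
\end{align}
where $A>0$ is an explicit random variable, $V_1,V_2$ are copies of $V$, and the
variables on each right-hand side are independent.

\subsection*{Main results}

Theorem~\ref{thm:main} is the main theorem of \cite{JS}. The original proof
compares the recentred system at two successive interaction times of one
particle. It needs the PASTA property, the motion of the barycentre over a
random interval, and a transfer of the hypotheses to a Palm measure. A separate
resolvent argument then shows that a solution of \eqref{eq:fp} is a wave.

We work at deterministic times and do not recentre the dynamics. The hypotheses
say that two given particles are, at time $s$, asymptotically distributed as
$(\chi_1+cs,\chi_2+cs)$. Dynkin's formula for one particle involves nothing but
the law of this pair, and its limit is the definition of a travelling wave. For
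the test function $e^{i\lambda x}$ the same limit is \eqref{eq:fp}, and
$\lambda\to0$ gives the speed. The complete proof consists of
Lemma~\ref{lem:fourier} and the paragraphs following Theorem~\ref{thm:main}.
With a test function of several particles, the hypothesis on the barycentre
becomes unnecessary (Proposition~\ref{prop:nobary}).

Theorem~\ref{thm:pow2} is the power-of-2 theorem. In \cite{JS} the reduction to
\eqref{eq:min} is a special case of a ladder-height decomposition, and $V$ is
supplied by the theory of the smoothing transform. This constructs a wave. That
\emph{every} wave is of the constructed form is left to the classification in
\cite{ABM}; see \cite[Remark~8]{JS}. The simplest proof of that classification
known to us, by Alsmeyer and Mallein \cite{AM}, uses multiplicative martingales,
stopping lines, tightness of overshoots and the Choquet--Deny lemma. We replace
it by a comparison argument of a few lines (Proposition~\ref{prop:unique}). The
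point is to prove uniqueness for \eqref{eq:fp}, where the mean displacement
vanishes for every continuous profile. This property is lost in \eqref{eq:min}.

\subsection*{Organisation}
Section~\ref{sec:mf} describes the model and related work and proves the main
theorem. Section~\ref{sec:pow2} deals with the power-of-2 interaction, and
Section~\ref{sec:end} discusses the reach of the arguments.

\section{Mean-field systems and travelling waves}\label{sec:mf}

\subsection{The particle systems}

The positions $\xi^N_1,\dots,\xi^N_N$ evolve as independent copies of a L\'evy
process $\Gamma$, with $\E e^{i\lambda\Gamma(t)}=e^{t\Psi(\lambda)}$. In
addition each particle, at rate $1$, samples one of the other $N-1$ uniformly.
If it is at $x$ and the partner is at $y$, it moves to $x+\theta(x,y)$ and the
partner stays in place. The law of $\theta(x,y)$ is a measurable kernel which
depends only on $y-x$.

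Let $C_b^2$ be the space of complex functions $g$ with $g,g',g''$ bounded and
continuous, normed by the sum of the three suprema. Let $C_0^2$ be the subspace
on which all three vanish at infinity. The generator $\mathcal L$ of $\Gamma$,
given by the L\'evy--Khintchine formula, is a bounded operator from $C_b^2$ to
the bounded continuous functions. It satisfies
$\mathcal Le_\lambda=\Psi(\lambda)e_\lambda$ for $e_\lambda(x):=e^{i\lambda x}$.
For $g\in C_b^2$ we define the bounded function
\[
Qg(x,y):=\mathcal Lg(x)+\E\,g\bigl(x+\theta(x,y)\bigr)-g(x).
\]

\begin{example}[Synchronisation]
Here $\theta(x,y)=(y-x)^+$. A Brownian driver gives the F-KPP equation in the
limit \cite{GJM}, and compound Poisson drivers are studied in \cite{BS}.
\end{example}

\begin{example}[Power of 2]\label{ex:pow2}
Here $\theta(x,y)=X\,\I{x\le y}$, where $X\ge0$ and $0<\E X<\infty$. The case
$\Gamma=0$ goes back to Greenberg, Shenker and Stolyar \cite{GSS}, who found an
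$L^1$ contraction for the mean-field dynamics. Still for $\Gamma=0$, but for
more general rank-dependent rates, Stolyar \cite{St1} proved that a wave exists
if $\E X^2<\infty$. He also proved uniqueness when, in addition, $X$ has a
density bounded away from zero on compact sets.
\end{example}

\subsection{Travelling waves and the fixed-point equation}

From now on $\chi_1,\chi_2$ are independent with a common law $\nu$, and
$Y(t):=\Gamma(t)-ct$. The following is \cite[Definition~1]{JS} in our notation.

\begin{definition}[Travelling waves]\label{def:tw}
The law $\nu$ is a travelling wave with speed $c$ if, for all $g\in C_0^2$ and
$t\ge0$,
\begin{equation}\label{eq:wave}
\E\,g(\chi_1+ct)-\E\,g(\chi_1)=\int_0^t\E\,Qg(\chi_1+cs,\chi_2+cs)\,ds .
\end{equation}
\end{definition}

Write $\varphi$ for the characteristic function of $\nu$, and put
\begin{equation}\label{eq:q}
q(\lambda):=\E\,Qe_\lambda(\chi_1,\chi_2)
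=\Psi(\lambda)\varphi(\lambda)
+\E\bigl[e^{i\lambda\chi_1}\bigl(e^{i\lambda\theta(\chi_1,\chi_2)}-1\bigr)\bigr].
\end{equation}

\begin{lemma}[Fourier form of the fixed point]\label{lem:fourier}
The law $\nu$ solves \eqref{eq:fp} if and only if
\begin{equation}\label{eq:fourier}
q(\lambda)=ic\lambda\,\varphi(\lambda)\qquad\text{for all }\lambda\in\R .
\end{equation}
In that case, provided $\Gamma(1)$ and $\theta(\chi_1,\chi_2)$ are integrable,
\begin{equation}\label{eq:speed}
c=\E\,\Gamma(1)+\E\,\theta(\chi_1,\chi_2).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on $T$ gives
$\E e^{i\lambda Y(T)}=(1+ic\lambda-\Psi(\lambda))^{-1}$. Thus \eqref{eq:fp} says
that
$(1+ic\lambda-\Psi(\lambda))\varphi(\lambda)=\E e^{i\lambda(\chi_1+\theta(\chi_1,\chi_2))}$,
which is \eqref{eq:fourier}. For \eqref{eq:speed}, divide \eqref{eq:fourier} by
$i\lambda$ and let $\lambda\to0$, using dominated convergence in \eqref{eq:q}.
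\end{proof}

\subsection{From the finite systems to the wave}

Let $\bar\xi^N:=N^{-1}\sum_j\xi^N_j$ be the barycentre. The recentred positions
$Z^N_j:=\xi^N_j-\bar\xi^N$ form a Markov process $Z^N$.

\begin{theorem}[Stationary profiles are travelling waves]\label{thm:main}
Suppose that:
\begin{enumerate}
\item[(i)] for each $N$ the process $Z^N$ is stationary, with marginal law
$\pi^N$;
\item[(ii)] $(\pi^N)$ is $\nu$-chaotic: each $\pi^N$ is exchangeable and, for
each $k$, the law of the first $k$ coordinates tends weakly to
$\nu^{\otimes k}$;
\item[(iii)] for some $c\in\R$ and each $s\ge0$, we have
$\bar\xi^N(s)-\bar\xi^N(0)\to cs$ in probability;
\item[(iv)] the law of $\theta(x,y)$ is weakly continuous in $(x,y)$ at
$\nu\otimes\nu$-almost every point.
\end{enumerate}
Then $\nu$ is a travelling wave with speed $c$ and solves \eqref{eq:fp}. If
$\Gamma(1)$ and $\theta(\chi_1,\chi_2)$ are integrable, the speed is given by
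\eqref{eq:speed}.
\end{theorem}

\begin{proof}
Translate the system so that $\bar\xi^N(0)=0$. It then starts from $\pi^N$ and
is exchangeable at all times. The $N-1$ possible partners of particle $1$
therefore contribute equally to Dynkin's formula, which reads, for $g\in C_b^2$,
\begin{equation}\label{eq:dynkin}
\E\,g(\xi^N_1(t))-\E\,g(\xi^N_1(0))
=\int_0^t\E\,Qg\bigl(\xi^N_1(s),\xi^N_2(s)\bigr)\,ds .
\end{equation}
Since $\xi^N_j=Z^N_j+\bar\xi^N$, assumptions (i)--(iii) and Slutsky's lemma
give, for each $s$,
\[
\bigl(\xi^N_1(s),\xi^N_2(s)\bigr)\Longrightarrow(\chi_1+cs,\chi_2+cs).
\]
By (iv) and translation invariance, the bounded function $Qg$ is almost surely
continuous at the limit. Bounded convergence now turns \eqref{eq:dynkin} into
\eqref{eq:wave}, for every $g\in C_b^2$. In particular $\nu$ is a travelling
wave with speed $c$.

For $g=e_\lambda$, equation \eqref{eq:wave} is
$(e^{ic\lambda t}-1)\varphi(\lambda)=q(\lambda)\int_0^te^{ic\lambda s}\,ds$. Its
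derivative at $t=0$ is \eqref{eq:fourier}, and Lemma~\ref{lem:fourier} gives
\eqref{eq:fp} and \eqref{eq:speed}.
\end{proof}

\begin{remark}[Origin of the method]
Passing to the limit in a generator identity is the standard way to identify a
mean-field limit \cite{Sz,BRT}. It is applied to systems started in equilibrium
in \cite{St2,BBI}, together with tightness and uniqueness arguments for
measure-valued processes. Those arguments are not needed here, because
(i)--(iii) already determine the limit of the only law that appears in
\eqref{eq:dynkin}.
\end{remark}

\begin{remark}[Comparison of the hypotheses]
Theorem~\ref{thm:main} asks for slightly less than \cite[Theorem~3]{JS}. There
the convergence in (iii) is locally uniform in time, and \eqref{eq:speed}
requires $\E|\chi|<\infty$. Assumption (iv) is stated there as almost sure
continuity of a realisation of $\theta$, which implies our version by Fubini's
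theorem and bounded convergence.

Exchangeability is part of the usual definition of chaos \cite{Sz}. It is used
in the proof in \cite{JS}, and we have made it explicit because the statement is
false without it. To see this, take $\Gamma=0$ and let $d$ be the integer
nearest to $x-y$. Set $\theta=1$ if $d\in\{-1,2\}$, $\theta=-1$ if $d=3$, and
$\theta=0$ otherwise. Put the first $\lfloor\sqrt N\rfloor$ particles in
$\{2,3\}$ and the others at $0$, where they stay. Each of the former switches
between $2$ and $3$ at rate $1+o(1)$. A stationary version of this finite chain
satisfies all the other assumptions, with $c=0$ and $\nu$ uniform on $\{2,3\}$.
But \eqref{eq:fp} would say that $\chi\eqd\max\{\chi_1,\chi_2\}$.
\end{remark}

\subsection{Two complements}

The equivalence between waves and fixed points, \cite[Proposition~2]{JS}, was
not needed above. We shall use it below, and it too follows from
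Lemma~\ref{lem:fourier}.

\begin{proposition}[Waves and fixed points]\label{prop:equiv}
A law $\nu$ is a travelling wave with speed $c$ if and only if it solves
\eqref{eq:fp}.
\end{proposition}

\begin{proof}
The functional $\Lambda(g):=\E[Qg(\chi_1,\chi_2)-cg'(\chi_1)]$ is continuous on
$C_0^2$. The two sides of \eqref{eq:wave} differ by
$\int_0^t\Lambda(g(\cdot+cs))\,ds$, and the integrand is continuous in $s$. So
$\nu$ is a wave exactly when $\Lambda$ vanishes on $C_0^2$, or equivalently on
the dense subspace of Schwartz functions. For a Schwartz function
$g=\int\hat g(\lambda)e_\lambda\,d\lambda$, Fubini's theorem gives
\[
\Lambda(g)=\int\hat g(\lambda)\bigl(q(\lambda)-ic\lambda\varphi(\lambda)\bigr)\,d\lambda,
\]
the bracket being continuous and $O(1+\lambda^2)$. These integrals all vanish if
and only if \eqref{eq:fourier} holds.
\end{proof}

In \cite[Lemma~4]{JS}, assumption (iii) is verified under second-moment bounds
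on $\Gamma$, $\theta$ and $\pi^N$. To conclude that $\nu$ is a wave, one needs
neither (iii) nor any moment.

\begin{proposition}[No hypothesis on the barycentre]\label{prop:nobary}
Under \textup{(i)}, \textup{(ii)} and \textup{(iv)} alone, the conclusions of
Theorem~\ref{thm:main} hold for some $c\in\R$.
\end{proposition}

\begin{proof}
Let $\lambda_1+\dots+\lambda_k=0$ and $N>k$. The function
$\prod_{j\le k}e_{\lambda_j}(\xi_j)$ is unchanged by recentring, so (i) and
Dynkin's formula give
\[
\sum_{j\le k}\frac1{N-1}\sum_{l\ne j}
\E\Bigl[Qe_{\lambda_j}(Z^N_j,Z^N_l)\prod_{m\le k,\ m\ne j}e_{\lambda_m}(Z^N_m)\Bigr]=0 .
\]
The terms with $l\le k$ contribute $O(1/N)$. For each $j$, those with $l>k$ all
equal the one with $l=k+1$. By (ii) and (iv) we obtain in the limit
\begin{equation}\label{eq:cauchy}
\sum_{j\le k}q(\lambda_j)\prod_{m\le k,\ m\ne j}\varphi(\lambda_m)=0 .
\end{equation}
Choose an interval $I=(-\delta,\delta)$ on which $\varphi\ne0$, and put
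$b:=q/\varphi$ there. The cases $k=2,3$ of \eqref{eq:cauchy} show that
$b(\lambda+\lambda')=b(\lambda)+b(\lambda')$ whenever
$\lambda,\lambda',\lambda+\lambda'\in I$. Being continuous, $b$ is linear. Since
$b(-\lambda)=\overline{b(\lambda)}$, we have $b(\lambda)=ic\lambda$ with $c$
real.

Given any $\lambda\in\R$, choose $n$ with $\lambda/n\in I$ and apply
\eqref{eq:cauchy} to the $n+1$ numbers $\lambda,-\lambda/n,\dots,-\lambda/n$.
Division by $\varphi(-\lambda/n)^n$ yields
$q(\lambda)=-n\,b(-\lambda/n)\varphi(\lambda)=ic\lambda\varphi(\lambda)$. Now
use Lemma~\ref{lem:fourier} and Proposition~\ref{prop:equiv}.
\end{proof}

\section{Travelling waves for the power-of-2 interaction}\label{sec:pow2}

In this section $\theta$ is as in Example~\ref{ex:pow2}, the driver $\Gamma$ has
no negative jumps, and $\E|\Gamma(1)|<\infty$. We write $\varphi_W$ for the
characteristic function of a variable $W$, and set
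\[
\mu:=\tfrac12\,\E X,\qquad M:=\sup_{t\ge0}Y(t),\qquad A:=\overline X+M .
\]
Here $\overline X$ is independent of $M$ and has density $\Prob(X>u)/\E X$ on
$(0,\infty)$. Thus $A>0$ and
$\varphi_X(\lambda)-1=2i\lambda\mu\,\varphi_{\overline X}(\lambda)$.

\subsection{Reduction to a min-type equation}

Like \cite{JS}, we use the Pollaczek--Khinchine formula
\cite[Ch.~IX, Corollary~3.4]{As}. It states that if a L\'evy process $Y$ has no
negative jumps and $\E Y(1)=-m<0$, then its supremum $M$ is finite and
$\E e^{-sM}=ms/\log\E e^{-sY(1)}$ for $s>0$. Continued to the imaginary axis,
this is
\begin{equation}\label{eq:PK}
\bigl(ic\lambda-\Psi(\lambda)\bigr)\varphi_M(\lambda)=i\lambda m,
\qquad\text{whence}\qquad |ic\lambda-\Psi(\lambda)|\ge m|\lambda| .
\end{equation}
The next statement is \cite[Corollary~12]{JS}, except that the absence of atoms
is assumed there. The factorisation used in the proof is recorded in
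\cite[Remark~15]{JS}.

\begin{proposition}[Speed and reduction]\label{prop:reduce}
Every travelling wave has a density, and its speed is $c=\E\,\Gamma(1)+\mu$. For
this $c$, an atomless law is a travelling wave if and only if it solves
\eqref{eq:min}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equiv} and Lemma~\ref{lem:fourier}, $\nu$ is a wave
with speed $c$ exactly when
\begin{equation}\label{eq:pow2}
\bigl(ic\lambda-\Psi(\lambda)\bigr)\varphi(\lambda)
=\bigl(\varphi_X(\lambda)-1\bigr)\,\E\bigl[e^{i\lambda\chi_1}\I{\chi_1\le\chi_2}\bigr].
\end{equation}
For a wave, \eqref{eq:speed} gives
$m:=-\E Y(1)=\E X\cdot\Prob(\chi_1\le\chi_2)>0$. Then
$|\varphi(\lambda)|\le2/(m|\lambda|)$ by \eqref{eq:PK} and \eqref{eq:pow2}. So
$\varphi\in L^2(\R)$ and $\nu$ has a density. Hence
$\Prob(\chi_1\le\chi_2)=\frac12$ and $m=\mu$.

Now let $c=\E\,\Gamma(1)+\mu$, let $\nu$ be any atomless law, and put
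$U:=\min\{\chi_1,\chi_2\}$. By symmetry and \eqref{eq:PK}, the right-hand side
of \eqref{eq:pow2} equals
\[
\tfrac12(\varphi_X-1)\varphi_U
=i\lambda\mu\,\varphi_{\overline X}\,\varphi_U
=(ic\lambda-\Psi)\,\varphi_M\,\varphi_{\overline X}\,\varphi_U .
\]
The factor $ic\lambda-\Psi$ vanishes only at $\lambda=0$. Cancelling it turns
\eqref{eq:pow2} into \eqref{eq:min}.
\end{proof}

\subsection{Uniqueness and representation of the wave}

We fix $c=\E\,\Gamma(1)+\mu$ and describe a law by its profile
$h(x):=\Prob(\chi>x)$.

\begin{proposition}[Uniqueness]\label{prop:unique}
Any two travelling waves are translates of each other.
\end{proposition}

\begin{proof}
For a continuous profile $h$, let $\mathcal Sh$ be the profile of the right-hand
side of \eqref{eq:fp}. Since $\Prob(\chi_1>z,\,\chi_1\le\chi_2)=\frac12h(z)^2$,
\begin{equation}\label{eq:S}
\mathcal Sh(x)=\E\Bigl[\tfrac12h^2\bigl(x-X-Y(T)\bigr)
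+\bigl(h-\tfrac12h^2\bigr)\bigl(x-Y(T)\bigr)\Bigr].
\end{equation}
Thus $\mathcal Sh$ is continuous. The map $\mathcal S$ preserves order, because
$u^2/2$ and $u-u^2/2$ increase on $[0,1]$. Moreover, Fubini's theorem and the
identity $\int(\I{z'>x}-\I{z>x})\,dx=z'-z$ give
\begin{equation}\label{eq:cons}
\int_\R(\mathcal Sh-h)\,dx=\E\bigl[X\,\I{\chi_1\le\chi_2}+Y(T)\bigr]=\mu-\mu=0 .
\end{equation}
This requires only the displacement to be integrable, not $\chi$.

Let $h_1,h_2$ be wave profiles. They are continuous, so we may translate them to
have $h_1(0)=h_2(0)=\frac12$. The profile $h:=\max\{h_1,h_2\}$ satisfies
$\mathcal Sh\ge\max\{\mathcal Sh_1,\mathcal Sh_2\}=h$. By \eqref{eq:cons} and
continuity, $\mathcal Sh=h$.

The process $Y$ drifts to $-\infty$ without negative jumps. It therefore visits
every negative level and, being right-continuous, spends positive time near it.
So the support of $X+Y(T)$ contains $(-\infty,a]$, where $a>0$ is any positive
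point of the support of $X$. Suppose that $h(x)=h_j(x)$ for some $x$ and $j$.
Both functions are fixed by $\mathcal S$ and $h\ge h_j$, so \eqref{eq:S} forces
them to agree almost surely at $x-X-Y(T)$. By continuity they agree on
$[x-a,\infty)$. Starting at $x=0$ and iterating, we get $h_1=h=h_2$.
\end{proof}

\begin{remark}[Order and conservation]
Applying an order- and integral-preserving map to the maximum of two functions
is a device of Crandall and Tartar \cite{CT}. The same two properties underlie
the study of discrete shocks by Jennings \cite{Je}, and the argument above is a
stationary counterpart of the $L^1$ contraction in \cite{GSS}.
\end{remark}

\begin{theorem}[The power-of-2 wave]\label{thm:pow2}
There is a unique $\gamma>0$ with $\E e^{-\gamma A}=\frac12$, and for this
$\gamma$ equation \eqref{eq:lin} has a solution $V>0$ with $\E V=1$. The
travelling waves are exactly the laws with profiles
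\begin{equation}\label{eq:profile}
h(x)=\E\exp\bigl(-\kappa Ve^{\gamma x}\bigr),\qquad\kappa>0,
\end{equation}
and they have speed $\E\,\Gamma(1)+\E X/2$. The positive solutions of
\eqref{eq:lin} are, in law, exactly the variables $\kappa V$.
\end{theorem}

\begin{proof}
Since $0<A<\infty$, the function $\gamma\mapsto\E e^{-\gamma A}$ decreases
continuously and strictly from $1$ to $0$. This gives $\gamma$.

Attach independent copies of $A$ to the vertices of the rooted binary tree. Let
$S_v$ be their sum over the strict ancestors of $v$. Then
$W_n:=\sum_{|v|=n}e^{-\gamma S_v}$ is a martingale of mean $1$. Splitting at the
root gives $W_{n+1}=(W_n'+W_n'')e^{-\gamma A}$, where $W_n',W_n''$ are copies of
$W_n$ and the three variables are independent. Hence
\[
\E W_{n+1}^2=r\,(\E W_n^2+1),\qquad r:=2\,\E e^{-2\gamma A}<1 .
\]
The martingale is thus bounded in $L^2$, and its limit $V$ has mean $1$ and
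solves \eqref{eq:lin}. By \eqref{eq:lin}, the number $\Prob(V=0)<1$ equals its
own square, so $V>0$ almost surely.

For any positive solution $\widetilde V$ of \eqref{eq:lin}, the function
$h(x):=\E\exp(-\widetilde Ve^{\gamma x})$ is a continuous profile, and
\[
\E\,h(x-A)^2
=\E\exp\bigl(-(\widetilde V_1+\widetilde V_2)e^{-\gamma A}e^{\gamma x}\bigr)=h(x).
\]
This is \eqref{eq:min}, so $h$ is a wave by Proposition~\ref{prop:reduce}. The
choices $\widetilde V=\kappa V$ give all the translates of one wave, and by
Proposition~\ref{prop:unique} there are no other waves. In particular every
$\widetilde V$ has the Laplace transform, and hence the law, of some $\kappa V$.
\end{proof}

\begin{remark}[Origin of the construction]
The mean-square construction of $V$ is classical for age-dependent branching
processes \cite{BH}. The substitution leading from \eqref{eq:lin} to
\eqref{eq:min} is that of \cite[Lemma~5]{JS}; see also \cite{AB}.
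\end{remark}

\section{Concluding remarks and open problems}\label{sec:end}

Both theorems of \cite{JS} rest on the identity \eqref{eq:fourier}, which
Dynkin's formula yields directly. For $\Gamma=0$ and the power-of-2 rule,
Theorem~\ref{thm:pow2} also gives existence and uniqueness without the
second-moment and density conditions of \cite{St1}.

The proof of Proposition~\ref{prop:unique} uses the absence of negative jumps
only for the continuity of the profiles and for the support of $Y(T)$. It
therefore applies to every integrable driver with a non-degenerate Gaussian
part, since $Y(T)$ then has a positive density. It says nothing about the shape
of the wave for two-sided drivers, a question raised in \cite{JS}.

We have not revisited the propositions of \cite{JS} on synchronisation and mixed
updates, or the tail estimates. For those two interactions the mean displacement
in \eqref{eq:fp} depends on the profile, so \eqref{eq:cons} fails. We do not
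know an equally short uniqueness proof for synchronisation with a general L\'evy
driver.

\end{document}
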